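\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Col}{\mathfrak{C}}
\newcommand{\Om}{\Omega^*}
\newcommand{\Oms}{\Omega^*_{\sharp}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\N}{\mathtt{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Com}{\mathcal{C}\mathit{om}}
\newcommand{\Lie}{\mathit{Lie}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\coOp}{coOp}
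\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}

\title[The rational homotopy theory of arbitrary operads]{The rational homotopy theory of operads with arbitrary nullary and unary operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every cofibrant operad in simplicial sets with rational homology of finite type has a Sullivan model given by a cooperad in commutative cochain dg-algebras (a Hopf cooperad). We make no assumption on the operations of arity zero, on the operations of arity one, or on the set of colours. The model consists of the polynomial forms whose pullbacks along the composition maps are finite sums of products. We deduce a Sullivan equivalence for operads, and models for algebras over operads. We also prove that, for a finite set of colours, all homotopy Hopf cooperads and their morphisms can be rectified, with no finiteness or connectedness assumption.
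\end{abstract}

\maketitle

\section*{Introduction}

Fresse showed in~\cite{FresseBook,Fresse} that Sullivan's functor of piecewise polynomial forms $\Om$ can be turned into a functor $\Oms$ from operads in simplicial sets to Hopf cooperads, that is, to cooperads in commutative cochain dg-algebras. His theory rests on the comparison theorem~\cite[Theorem 2.3]{Fresse}, which asserts that the natural morphism
\[
\chi:\Oms(P)(r)\rightarrow\Om(P(r))
\]
is a quasi-isomorphism when $P$ is cofibrant, $P(0)$ is empty, $P(1)$ is connected, and all spaces $P(r)$ have rational homology of finite type. A variant covers the case $P(0)=*$. Willwacher~\cite{Willwacher} extended the theorem to operads coloured by a finite poset, whose unary operations respect the order and form connected spaces $P(c;c)$. He points out that the restriction on arity zero leaves out algebras over operads. Our purpose is to prove the comparison theorem under the finite type assumption alone.

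The cooperads of these references are conilpotent, and no conilpotent cooperad can model an operad whose space $P(1)$ is of finite type and disconnected (\S\ref{sharpness}). We therefore work with all cooperads. The functor $\Oms$ is still defined as the right adjoint of the realization functor, but it now has a simple description. The algebra $\Oms(P)(r)$ consists of the forms on $P(r)$ whose pullback along each treewise composition map is a finite sum of products of forms on the factors. We call such forms representative, by analogy with the representative functions on a group.

Our main result, Theorem~\ref{main}, says that \emph{$\chi$ is a quasi-isomorphism for every cofibrant operad of finite type, with any set of colours and any spaces of nullary and unary operations}. The statement is moreover local. In the case of one colour, $\chi$ is a quasi-isomorphism in arity $r$ as soon as $P(0),\dots,P(r)$ are of finite type. The case $r=0$ gives models for algebras over operads. The finite type assumption cannot be dropped (\S\ref{sharpness}).

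We then study the homotopy theory of our cooperads. The model structure on cochain cooperads of~\cite[Theorem 1.4]{Fresse} does not extend to our setting (Proposition~\ref{nomodel}). Its axioms do hold for morphisms with a fibrant target, and this is enough to construct the rationalization of operads and to prove an operadic Sullivan equivalence (Theorem~\ref{sullivan}).

The comparison theorem says that one particular homotopy coherent Hopf cooperad, formed by the algebras $\Om(P(r))$, can be made strict. Boavida de Brito and Horel suggested in~\cite[\S 12]{BH} that the homotopy theory of Fresse's Hopf cooperads should be equivalent to that of the homotopy coherent ones. We prove such an equivalence for the category of all Hopf cooperads (Theorem~\ref{rectification}). \emph{For a finite set of colours, it holds with no assumption on the cooperads.} For an infinite set of colours, we only obtain it for objects of finite type.

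Let us indicate the sources of our methods. The dual that we attach to a chain operad is the operadic form of Sweedler's dual~\cite{Sweedler}; see~\cite{Anel} for representative functions over operads. We transfer structures through endomorphism operads of diagrams, as in~\cite{BM03}, and our small object arguments follow~\cite{GG,Fresse}. Theorem~\ref{linear} is related to the theorem of Raedschelders and Stevenson~\cite{RS} that proper connective dg-algebras have finite dimensional models. To handle infinite dimensional cooperads, we use the ultrasolid modules of Marlasca Aparicio~\cite{MA}. The closest rectification results are those of Petersen, Roca i Lucio and Yalin~\cite{PRY}, for unbounded dg-coalgebras over a cofibrant operad, and of Hoffbeck and Moerdijk~\cite{HM}, for linear $\infty$-cooperads in the setting of bar-cobar duality. The operad which governs our cooperads is not cofibrant, and the non-negative grading is essential in our arguments.

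We treat the linear theory in the first section and prove the comparison theorem in the second. We explain the consequences for rational homotopy in the third section, and we prove the rectification theorem in the fourth. The concluding section contains applications.

\section{The category of cochain cooperads}

We first prove that every cooperad is a union of finite ones. We then establish a linear version of the comparison theorem. The ground field is $\QQ$ throughout.

\subsection{The general definitions}
We fix a set of colours $\Col$. A \emph{profile} is a list of colours $\sigma=(c_1,\dots,c_r;c)$ with $r\geq 0$. Our trees are finite, planar and rooted, with coloured edges and numbered leaves. We allow vertices with no ingoing edge, and trees with no vertex. A tree $T$ has a profile $\sigma_T$, and each vertex $v$ has a profile $\sigma_v$.

An operad $P$ in a symmetric monoidal category is a collection of objects $P(\sigma)$ with maps $\mu_T:\bigotimes_vP(\sigma_v)\rightarrow P(\sigma_T)$. These maps are compatible with the substitution $T\circ_vS$ of a tree into a vertex, and the standard corollas act by the identity. They include the units and the symmetric group actions. Operads are thus the algebras over an operad in sets $\cO$, whose colours are the profiles and on whose operations the symmetric groups act freely. A \emph{cooperad} is an operad in the opposite category. We write $\Delta_T$ for its structure maps. We require neither a coaugmentation nor conilpotence.

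A \emph{chain operad} is an operad in non-negatively graded chain complexes. Its algebras may be unbounded complexes. A \emph{cochain cooperad} is a cooperad in non-negatively graded cochain complexes. A \emph{Hopf cooperad} is a cooperad in the category $\Com$ of non-negatively graded unital commutative cochain dg-algebras, which includes the zero algebra. A collection of complexes is \emph{finite} if each of its components has finite total dimension. A complex, a simplicial set, or a collection of these is \emph{of finite type} if the rational (co)homology of each term is finite dimensional in each degree. The graded dual $(-)^{\vee}$ carries cochain cooperads to chain operads, and is an anti-equivalence on finite objects.

We use the standard model structures on operads in simplicial sets and on chain operads, whose weak equivalences and fibrations are defined componentwise~\cite{BM07,Hinich}. In particular, a fibration of chain operads is a morphism which is surjective in positive degrees.

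\begin{prop}\label{localfinite}
Every cochain cooperad $C$ is the filtered union of its finite subcooperads.
\end{prop}

\begin{proof}
Let $x\in C(\sigma)$ be homogeneous. Let $T$ be a tree with $\sigma_T=\sigma$, and let $v$ be a vertex. We call \emph{$v$-coefficient} of $\Delta_T(x)$ any element of $C(\sigma_v)$ obtained by applying homogeneous linear forms to the other factors. Let $D(\tau)$ be the span of all these coefficients with $\sigma_v=\tau$. We have $x\in D(\sigma)$.

If $y$ is a $v$-coefficient of $\Delta_T(x)$ and $\sigma_S=\sigma_v$, then the coefficients of $\Delta_S(y)$ are coefficients of $\Delta_{T\circ_vS}(x)$. A tensor lies in the tensor product of the spans of its coefficients. Hence $D$ is a graded subcooperad.

Given $(T,v)$, we contract to one vertex each of the subtrees grafted on the inputs of $v$, as well as the part of $T$ that remains once $v$ and these subtrees are removed. A part which is a single edge is replaced by a unary vertex. We get a tree $T'$ such that $\Delta_T$ factors through $\Delta_{T'}$, with the factor at $v$ untouched. The $v$-coefficients of $\Delta_T(x)$ are therefore $v$-coefficients of $\Delta_{T'}(x)$. If $\tau=\sigma_v$ has $s$ inputs, then $T'$ has $s+2$ vertices, and its colours are prescribed by $\sigma$ and $\tau$. There are finitely many such trees, so $D(\tau)$ is finite dimensional.

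Thus $D+\delta D$, where $\delta$ is the differential, is a finite subcooperad which contains $x$. The sum of two finite subcooperads is again one.
\end{proof}

Colimits of cochain cooperads are formed componentwise, and colimits of Hopf cooperads are formed componentwise in $\Com$. The forgetful functor $U$ from Hopf cooperads to cochain cooperads has a left adjoint $\Sym$, the componentwise symmetric algebra. The finite cooperads $C$ form a set, up to isomorphism, of presentable objects that generate all cochain cooperads under colimits. The objects $\Sym(C)$ do the same for Hopf cooperads. Both categories are therefore locally presentable.

\subsection{The Sweedler dual of a chain operad}\label{sweedler}
For a chain operad $B$, let $B^{\circ}(\sigma)\subset B(\sigma)^{\vee}$ consist of the linear forms that factor through a morphism from $B$ to a finite chain operad. The collection $B^{\circ}$ is the filtered union of the cooperads $A^{\vee}$, where $A$ runs over the finite quotients of $B$. It is therefore a cochain cooperad. We have a natural bijection
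\[
\Mor(C,B^{\circ})=\Mor(B,C^{\vee})
\]
for every cochain cooperad $C$. This is clear when $C$ is finite, and follows in general from Proposition~\ref{localfinite}.

\subsection{The test algebras}\label{test}
Fix a profile $\sigma=(c_1,\dots,c_r;c)$. For $S\subset\{1,\dots,r\}$, we write $c_S=(c_i)_{i\in S}$. We say that an operad $B$ is \emph{of finite type below $\sigma$} if $B(c_S;d)$ is of finite type for all $S$ and all $d\in\Col$.

Let $B$ be a chain operad. We freely adjoin nullary cycles $x_i$ of degree $0$ and colour $c_i$, for $i=1,\dots,r$, and we divide by the ideal spanned by the composites which contain some $x_i$ twice. We obtain an operad $B[x]$ under $B$, natural in $B$, with
\[
B[x](d_1,\dots,d_s;d)=\bigoplus_{S\subset\{1,\dots,r\}}B(d_1,\dots,d_s,c_S;d).
\]
The nullary part $R(\varnothing)$ of any operad $R$ is an $R$-algebra. In particular $B[x](\varnothing)$ is a $B$-algebra. The map $b\mapsto b(x_1,\dots,x_r)$ identifies $B(\sigma)$ with a direct summand of $B[x](\varnothing;c)$.

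We write $\tr_{\geq 0}$ for the connective cover of a complex, and we set $\tr_{\leq\ell}V=V/(V_{>\ell}+\partial V_{\ell+1})$. If $V$ is a non-negatively graded $B$-algebra, then $\tr_{\leq\ell}V$ is a quotient algebra of $V$.

For a morphism of $B$-algebras $p:X\rightarrow Y$, we set
\[
\widetilde X=X\times_Y\bigl(Y\otimes\Om(\Delta^1)\bigr),
\]
where we use the evaluation at $0$. The evaluation at $1$ gives a surjective morphism of $B$-algebras $\tilde p:\widetilde X\rightarrow Y$. The constant paths give a morphism of $B$-algebras $X\rightarrow\widetilde X$ over $Y$, which is a homotopy equivalence of complexes.

\begin{lemm}\label{transfer}
Let $B$ be a cofibrant chain operad. Let $p:Z\rightarrow Y$ be a surjective morphism of $B$-algebras such that $Y$ and $H_*(Z)$ are finite. Let $x_i\in Z(c_i)$ be cycles of degree $0$. There are a finite subcomplex $Z'\subset Z$, which contains the $x_i$ and whose inclusion is a quasi-isomorphism, and a $B$-algebra structure on $Z'$, such that:
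\begin{enumerate}
\item the restriction $p:Z'\rightarrow Y$ is a morphism of $B$-algebras;
\item for each cycle $b\in B(\sigma)$, the elements $b(x_1,\dots,x_r)$ computed in $Z'$ and in $Z$ are homologous in $Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
Each complex $Z(d)$ is the direct sum of its homology and of acyclic complexes of dimension two. By keeping finitely many of the latter, we get a finite quasi-isomorphic subcomplex $Z'$ which contains the $x_i$ and surjects onto $Y$.

Let $F\subset\End_Z\times\End_Y$ be the operad of pairs $(f,g)$ such that $pf=gp^{\otimes}$. Let $E\subset F$ be the suboperad where $f$ preserves $Z'$. The projections of $E$ and $F$ to $\End_Y$ are surjective, because we can take $f=sgp^{\otimes}$ for a graded section $s:Y\rightarrow Z'$. Since $\ker p$ surjects onto $Z/Z'$, we have
\[
(F/E)(d_1,\dots,d_s;d)=\Hom\bigl(Z'(d_1)\otimes\dots\otimes Z'(d_s),Z(d)/Z'(d)\bigr),
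\]
and this complex is acyclic.

Thus $\tr_{\geq0}E\rightarrow\tr_{\geq0}F$ is a weak equivalence between fibrant objects in the category of chain operads over $\tr_{\geq0}\End_Y$. Since $B$ is cofibrant, the given action $B\rightarrow\tr_{\geq0}F$ is homotopic in this category to a morphism $B\rightarrow\tr_{\geq0}E$. This morphism defines an action on $Z'$ which satisfies (1). Homotopic morphisms agree in homology, which gives (2).
\end{proof}

\begin{thm}\label{linear}
Let $B$ be a cofibrant chain operad which is of finite type below $\sigma$. Then the inclusion $B^{\circ}(\sigma)\rightarrow B(\sigma)^{\vee}$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
Fix a degree $n$ and a finite quotient $\phi:B\rightarrow A$. Choose $\ell>n$ larger than the top degree of $A(\sigma)$. We consider the morphism of $B$-algebras
\[
p:X=\tr_{\leq\ell}B[x](\varnothing)\rightarrow Y=\tr_{\leq\ell}A[x](\varnothing).
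\]
The collections $Y$ and $H_*(X)$ are finite. We apply Lemma~\ref{transfer} to $\tilde p:\widetilde X\rightarrow Y$ and get a finite $B$-algebra $Z'$. Let $e:B(\sigma)\rightarrow Z'(c)$ be the map $b\mapsto b(x_1,\dots,x_r)$. It factors through the finite operad $\tr_{\geq0}\End_{Z'}$. Hence $\lambda e\in B^{\circ}(\sigma)$ for every linear form $\lambda$ on $Z'(c)$.

By assertion (2) of the lemma, $H_n(e)$ is identified with the inclusion of the summand $H_n(B(\sigma))$ of $H_n(X(c))$. Every class of $H^n(B(\sigma)^{\vee})$ is therefore represented by a cocycle $\lambda e$. This proves surjectivity in cohomology.

Let now $\omega\in B^{\circ}(\sigma)$ be a cocycle of degree $n$ which bounds in $B(\sigma)^{\vee}$. We choose $\phi$ so that $\omega=a\phi$ for a cocycle $a\in A(\sigma)^{\vee}$. We extend $a$ by zero on the other summands of $Y(c)$. The cocycle $ap$ vanishes on $H_n(X(c))$, because it is induced by $\omega$ on one summand and is zero on the others. The maps $X\rightarrow\widetilde X\leftarrow Z'$ are quasi-isomorphisms over $Y$. Hence $a\tilde p|_{Z'}=\delta\lambda$ for some linear form $\lambda$ on $Z'(c)$. By assertion (1) of the lemma, we get $\omega=a\tilde pe=\delta(\lambda e)$. So $\omega$ bounds in $B^{\circ}(\sigma)$.
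\end{proof}

\section{The operadic Sullivan functor}

We now define the functor $\Oms$ and state the comparison theorem. We deduce it from Theorem~\ref{linear}, after a comparison between simplicial and chain operads. We refer to~\cite{BG} for the classical properties of polynomial forms.

\subsection{The representative forms}
For simplicial sets $K$ and $L$, the cross product $\Om(K)\otimes\Om(L)\rightarrow\Om(K\times L)$ is injective. Indeed, $\Om(K)$ embeds in a product of algebras $\Om(\Delta^p)$, and a tensor product of products of vector spaces embeds in the product of the tensor products. This reduces the claim to $K=\Delta^p$ and $L=\Delta^q$. In that case, the restriction to a top simplex of the prism is an isomorphism $\Om(\Delta^p)\otimes\Om(\Delta^q)\cong\Om(\Delta^{p+q})$. We regard cross products as inclusions.

For an operad in simplicial sets $P$, we set
\[
\Oms(P)(\sigma)=\Bigl\{\omega\in\Om(P(\sigma))\ \Big|\ \mu_T^*\omega\in\bigotimes_v\Om(P(\sigma_v))\text{ whenever }\sigma_T=\sigma\Bigr\}.
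\]
This is a dg-subalgebra of $\Om(P(\sigma))$, and we denote its inclusion by $\chi$.

The realization $\G(A)=\Mor_{\Com}(A,\Om(\Delta^{\bullet}))$ carries tensor products to cartesian products. Applied componentwise, it carries Hopf cooperads to operads in simplicial sets.

\begin{prop}\label{adjunction}
The maps $\mu_T^*$ make $\Oms(P)$ a Hopf cooperad. The morphisms from a cochain (respectively, Hopf) cooperad $C$ to $\Oms(P)$ are the collections of morphisms of complexes (respectively, of algebras) $f:C(\sigma)\rightarrow\Om(P(\sigma))$ such that $\mu_T^*f=f^{\otimes}\Delta_T$ for all $T$. In particular, $\Mor(A,\Oms(P))=\Mor(P,\G(A))$ for every Hopf cooperad $A$.
\end{prop}

\begin{proof}
Let $\omega$ be representative, and let $v$ be a vertex of $T$. We write $\mu_T^*\omega=\sum_j\alpha_j\otimes\beta_j$, where $\alpha_j\in\Om(P(\sigma_v))$ and the $\beta_j\in\bigotimes_{w\neq v}\Om(P(\sigma_w))$ are linearly independent. For a tree $S$ with $\sigma_S=\sigma_v$, we have
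\[
\sum_j\mu_S^*\alpha_j\otimes\beta_j=\mu_{T\circ_vS}^*\omega\in\bigotimes_{u\in S}\Om(P(\sigma_u))\otimes\bigotimes_{w\neq v}\Om(P(\sigma_w)).
\]
By linear independence, each $\alpha_j$ is representative. Since $v$ is arbitrary, $\mu_T^*\omega$ lies in $\bigotimes_v\Oms(P)(\sigma_v)$. The cooperad axioms follow from the operad axioms.

The relations $\mu_T^*f=f^{\otimes}\Delta_T$ force $f$ to take representative values, which gives the second assertion. Under the adjunction between $\G$ and $\Om$, these relations say that the maps $P(\sigma)\rightarrow\G(A(\sigma))$ form a morphism of operads.
\end{proof}

Our main result is the following.

\begin{thm}\label{main}
Let $P$ be a cofibrant operad in simplicial sets, with any set of colours. If $P$ is of finite type below a profile $\sigma$, then
\[
\chi:\Oms(P)(\sigma)\rightarrow\Om(P(\sigma))
\]
is a quasi-isomorphism. In particular, $\chi$ is a quasi-isomorphism for all profiles when $P$ is of finite type.
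\end{thm}

By Proposition~\ref{adjunction}, the conilpotent cooperad of~\cite{Fresse} maps to ours, compatibly with $\chi$. This map is thus a quasi-isomorphism under the assumptions of~\cite[Theorem 2.3]{Fresse}.

\subsection{The simplicial object of a chain complex}\label{gamma}
For a non-negatively graded chain complex $V$, let $\Gamma(V)_n$ be the space of cycles of degree $0$ in $V\otimes\Om(\Delta^n)$, where $k$-forms have degree $-k$. The product of forms makes $\Gamma$ a lax symmetric monoidal functor to simplicial vector spaces. For a finite chain operad $A$, Proposition~\ref{adjunction} gives
\begin{equation}\label{gammaadj}
\Mor(A^{\vee},\Oms(P))=\Mor(P,\Gamma(A)).
\end{equation}

The normalized chain functor $\N$ is lax symmetric monoidal for the shuffle product. Integration over simplices, with the usual signs, defines a map $I:\N\Gamma(V)\rightarrow V$. It is a chain map by Stokes' formula. It is a monoidal transformation by Fubini's theorem and the shuffle decomposition of $\Delta^p\times\Delta^q$.

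The map $I$ is a quasi-isomorphism. Indeed, $V$ is a direct sum of complexes $\QQ[n]$ and of acyclic complexes $D[n]$ with generators in degrees $n$ and $n-1$. The simplicial vector space $\Gamma(D[n])\cong\Omega^{n-1}(\Delta^{\bullet})$ is contractible~\cite[\S1]{BG}. The Poincar\'e lemma gives exact sequences
\[
0\rightarrow\Gamma(\QQ[n-1])\rightarrow\Gamma(D[n])\rightarrow\Gamma(\QQ[n])\rightarrow0\qquad(n\geq1),
\]
and we conclude by induction from $\Gamma(\QQ[0])=\QQ$.

If $V'\rightarrow V$ is surjective in positive degrees, then every map $D[n]\rightarrow V$ lifts to $V'$. The same sequences then show that the image of $\Gamma(V')\rightarrow\Gamma(V)$ contains the component of zero. This map is therefore a Kan fibration.

\begin{lemm}\label{doldkan}
The functors $\N$ and $\Gamma$ induce inverse equivalences between the localizations of the categories of operads in simplicial vector spaces and of chain operads.
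\end{lemm}

\begin{proof}
Both functors preserve weak equivalences, and $I$ compares $\N\Gamma$ with the identity. For a simplicial vector space $M$, let $\Psi(M)$ be the diagonal of the bisimplicial vector space
\[
W_{n,m}=\Gamma\bigl(\N(M^{\Delta^n})\bigr)_m,
\]
where $M^{\Delta^n}$ is the simplicial mapping space. The functor $\Psi$ is lax symmetric monoidal. The constant maps $M\rightarrow M^{\Delta^n}$ and the identity $W_{n,0}=M_n$ give monoidal transformations
\[
\Gamma\N(M)\rightarrow\Psi(M)\leftarrow M.
\]
The first one is a weak equivalence, since $\Gamma\N(M)\rightarrow W_{n,\bullet}$ is one for each $n$.

For the second one, we use $I:\N(W_{n,\bullet})\rightarrow\N(M^{\Delta^n})$, which is a quasi-isomorphism, natural in $n$, and is the identity in degree $0$. By the Eilenberg--Zilber theorem, we may thus replace $W_{n,m}$ by $\Mor(\Delta^n\times\Delta^m,M)$. This bisimplicial object is homotopically constant in $m$. So the map from its row $m=0$ to its diagonal is a weak equivalence.
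\end{proof}

\begin{lemm}\label{factor}
Let $P$ be a cofibrant operad in simplicial sets, and let $A$ be a chain operad. Every morphism $\phi:P\rightarrow\Gamma(A)$ has a factorization $\phi=\Gamma(g)\psi$, where $g:B\rightarrow A$ is a morphism of chain operads, $B$ is cofibrant, and the linear extension $\QQ[P]\rightarrow\Gamma(B)$ of $\psi:P\rightarrow\Gamma(B)$ is a weak equivalence.
\end{lemm}

\begin{proof}
By Lemma~\ref{doldkan}, there is an isomorphism $\theta:\QQ[P]\cong\Gamma(B)$ in the homotopy category of operads in simplicial vector spaces, with $B$ cofibrant. By the same lemma, there is a morphism $g:B\rightarrow A$ such that $\Gamma(g)\theta$ is the class of the linear extension of $\phi$. After factoring $g$, we may assume that it is a fibration. Then $\Gamma(g)$ is a fibration between fibrant operads in simplicial sets.

Since $P$ is cofibrant, the composite of $P\rightarrow\QQ[P]$ with $\theta$ is represented by a morphism $\psi:P\rightarrow\Gamma(B)$, and $\Gamma(g)\psi$ is homotopic to $\phi$. By lifting the homotopy, we arrange that $\Gamma(g)\psi=\phi$. In each profile, the linear extension of $\psi$ represents $\theta$, by the derived adjunction between simplicial sets and simplicial vector spaces. It is therefore a weak equivalence.
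\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A^{\vee}\subset\Oms(P)$ be a finite subcooperad, possibly zero. It corresponds to a morphism $P\rightarrow\Gamma(A)$ by~\eqref{gammaadj}. We take the factorization of Lemma~\ref{factor}. The pairing with $\psi$ gives a map $\psi^*:B(\sigma)^{\vee}\rightarrow\Om(P(\sigma))$. Its composite with the de Rham quasi-isomorphism from forms to normalized cochains is the transpose of the quasi-isomorphism
\[
\N\QQ[P(\sigma)]\rightarrow\N\Gamma(B(\sigma))\xrightarrow{I}B(\sigma).
\]
So $\psi^*$ is a quasi-isomorphism. We also see that $B$ is of finite type below $\sigma$.

By~\eqref{gammaadj}, applied to the finite quotients of $B$, the map $\psi^*$ carries $B^{\circ}$ into $\Oms(P)$. We obtain a sequence
\[
A(\sigma)^{\vee}\rightarrow B^{\circ}(\sigma)\rightarrow\Oms(P)(\sigma)\xrightarrow{\chi}\Om(P(\sigma)).
\]
The composite of the first two maps is the inclusion. The composite of the last two is a quasi-isomorphism by Theorem~\ref{linear}. Hence $\chi$ is surjective in cohomology.

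Let $\omega$ be a cocycle of $\Oms(P)(\sigma)$ which bounds in $\Om(P(\sigma))$. By Proposition~\ref{localfinite}, we can choose $A^{\vee}$ so that it contains $\omega$. Then $\omega$ bounds in $B^{\circ}(\sigma)$, and hence in $\Oms(P)(\sigma)$.
\end{proof}

\subsection{The sharpness of the assumptions}\label{sharpness}
For a cofibrant operad $P$, the following conditions are equivalent:
\begin{enumerate}
\item the operad $P$ is of finite type;
\item the maps $\bigotimes_i\Oms(P)(\sigma_i)\rightarrow\Om(\prod_iP(\sigma_i))$ are quasi-isomorphisms for all finite lists of profiles.
\end{enumerate}
Theorem~\ref{main} and the K\"unneth theorem show that (1) implies (2). Conversely, (2) implies that $H^*(K)\otimes H^*(K)\rightarrow H^*(K\times K)$ is onto for $K=P(\sigma)$. Every bilinear form on $H_n(K)$ then has finite rank, so that $H_n(K)$ is finite dimensional.

The map $\chi$ itself can fail to be a quasi-isomorphism when $P$ is not of finite type. Let $P$ be concentrated in arity one, where it is the James construction on an infinite wedge of $2$-spheres. This operad is cofibrant, and $H_*(P(1))$ is the tensor algebra on an infinite dimensional space $V=H_2(P(1))$. A bilinear form of infinite rank on $V$ gives a class of degree $4$ whose coproduct is not a finite sum of products. This class has no representative form.

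Finally, we cannot keep conilpotence. Suppose that $P$ has one colour, that the monoid $M=\pi_0P(1)$ is finite, and that a conilpotent Hopf cooperad $A$ maps to $\Oms(P)$ so as to induce $H^0(A(1))\cong\QQ^M$. Then the augmentation ideal of $\QQ[M]$ is nilpotent. Each $m\in M$ is thus a root of a polynomial $(t-1)^k$ and of a polynomial $t^a(t^b-1)$ with $b>0$. Their greatest common divisor is $t-1$, so $m=1$. Hence $P(1)$ is connected.

\section{The rational homotopy theory of operads}

We now set up the homotopy theory of Hopf cooperads and derive the consequences of Theorem~\ref{main}.

\subsection{The distinguished classes of morphisms}
As in~\cite{Fresse}, a morphism of cochain cooperads is a \emph{weak equivalence} if it is a quasi-isomorphism, a \emph{cofibration} if it is injective in positive degrees, and a \emph{fibration} if it has the right lifting property for the acyclic cofibrations. Let $\mathcal I$ be a set of representatives of the cofibrations between finite cooperads. Let $\mathcal J$ be a set of representatives of the acyclic cofibrations between cooperads of total dimension at most $\kappa_0=\max(\aleph_0,|\Col|)$.

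A morphism of Hopf cooperads is a weak equivalence or a fibration if its image under $U$ is so. It is a cofibration if it is a retract of a relative $\Sym(\mathcal I)$-cell complex.

\begin{lemm}\label{generators}
A morphism of cochain cooperads which has the right lifting property for $\mathcal I$ (respectively, for $\mathcal J$) has it for all cofibrations (respectively, for all acyclic cofibrations).
\end{lemm}

\begin{proof}
A cofibration $X\rightarrow Z$ is the composite of a surjective cofibration and of an inclusion. To lift against the surjection is to factor a map through a quotient of $X$. This can be checked on each finite subcooperad of $X$, whose map onto its image is in $\mathcal I$. An inclusion is a transfinite composite of inclusions $X\subset X+Z'$ with $Z'$ finite, and these are pushouts of the maps $X\cap Z'\rightarrow Z'$.

An acyclic cofibration $X\rightarrow Z$ is injective, because its kernel consists of cocycles of degree $0$. Given an element of $Z$, Proposition~\ref{localfinite} provides subcooperads $Z_0\subset Z_1\subset\cdots$ of dimension at most $\kappa_0$, such that $Z_0$ contains this element and each cocycle of $(X+Z_i)/X$ bounds in $(X+Z_{i+1})/X$. For their union $Z'$, the map $X\cap Z'\rightarrow Z'$ is in $\mathcal J$. We conclude by transfinite induction.
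\end{proof}

\begin{lemm}\label{acyclicity}
Let $f:X\rightarrow Y$ be a morphism of cochain cooperads with $Y$ fibrant. Then $f$ has the right lifting property for the cofibrations if and only if $f$ is an acyclic fibration.
\end{lemm}

\begin{proof}
Suppose that $f$ has the lifting property. Then $f$ is a fibration and has a section. Let $x$ be a cocycle such that $f(x)$ bounds. We choose finite subcooperads $C\subset X$ and $D\subset Y$ such that $C$ contains $x$, while $D$ contains $f(C)$ and a primitive of $f(x)$. We take a cofibrant resolution $B\rightarrow D^{\vee}$ which is a fibration. We factor $B\rightarrow C^{\vee}$ into an acyclic cofibration $B\rightarrow B'$ and a fibration $B'\rightarrow C^{\vee}$.

By \S\ref{sweedler}, we get cofibrations $C\rightarrow B'^{\circ}$ and $D\rightarrow B^{\circ}$, compatible with $C\rightarrow D$ and $B'^{\circ}\rightarrow B^{\circ}$. By Theorem~\ref{linear}, the maps $D\rightarrow B^{\circ}$ and $B'^{\circ}\rightarrow B^{\circ}$ are quasi-isomorphisms. Hence $x$ bounds in $B'^{\circ}$. Since $Y$ is fibrant, $D\rightarrow Y$ extends to $B^{\circ}$. The composite $B'^{\circ}\rightarrow B^{\circ}\rightarrow Y$ then lifts to a morphism $B'^{\circ}\rightarrow X$ which extends $C\rightarrow X$. So $x$ bounds in $X$, and $f$ is a quasi-isomorphism.

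Conversely, let $f$ be an acyclic fibration. We factor it into a relative $\mathcal I$-cell complex and a map $q$ with the right lifting property for $\mathcal I$. We have just seen that $q$ is a quasi-isomorphism. So the first map is an acyclic cofibration, and $f$ is a retract of $q$.
\end{proof}

\begin{thm}\label{semimodel}
The category of Hopf cooperads has the following properties.
\begin{enumerate}
\item The (acyclic) cofibrations are componentwise (acyclic) cofibrations in $\Com$, and are stable under pushouts.
\item Every morphism with a fibrant target factors functorially as a cofibration followed by an acyclic fibration, and as an acyclic cofibration followed by a fibration.
\item A cofibration $i$ has the left lifting property for a fibration $p$ with a fibrant target as soon as $i$ or $p$ is a weak equivalence.
\end{enumerate}
The opposite category is thus a semi-model category in the sense of~\cite[\S12.1]{FresseModules}. The functor $\G$ carries (acyclic) cofibrations to (acyclic) fibrations. The functor $\Oms$ carries cofibrant operads to fibrant Hopf cooperads, and preserves weak equivalences between cofibrant operads.
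\end{thm}

\begin{proof}
Assertion (1) holds because the symmetric algebra is a left Quillen functor on cochain complexes and colimits are componentwise. For the same reason, the relative $\Sym(\mathcal J)$-cell complexes are weak equivalences. They are cofibrations by Lemma~\ref{generators}. Assertion (2) now follows from the small object argument and from Lemmas~\ref{generators} and~\ref{acyclicity}. These lemmas also give (3) when $p$ is acyclic.

Suppose that $i:A\rightarrow B$ is acyclic. By applying (2) to the map from $B$ to the target of $p$, we may assume that $B$ is fibrant. We factor $i$ into a relative $\Sym(\mathcal J)$-cell complex $j$ and a fibration. This fibration is acyclic and has a fibrant target, so $i$ is a retract of $j$. This proves (3).

The assertion on $\G$ follows from (1) and from the Quillen adjunction of~\cite[\S8]{BG}. By adjunction, $\Oms$ carries cofibrations to fibrations, and acyclic cofibrations to maps with the right lifting property for $\Sym(\mathcal I)$. We conclude by Lemma~\ref{acyclicity} and Ken Brown's lemma.
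\end{proof}

The fibrancy assumption in Lemma~\ref{acyclicity} is needed.

\begin{prop}\label{nomodel}
For one colour, there is no model structure on the category of all cochain cooperads with the above weak equivalences and cofibrations.
\end{prop}

\begin{proof}
Let $\mathfrak s=\mathfrak{sl}_2(\QQ)$, with its Killing form $\langle-,-\rangle$. Let $V$ be the acyclic complex with $V_0=\mathfrak s$, $V_1=\{\iota_y\mid y\in\mathfrak s\}$ and $\partial\iota_y=y$. We use the dg Lie algebra $\mathfrak g=V\oplus\QQ u$ (see~\cite{AM}), where $u$ is a central cycle of degree $2$, $[y,\iota_z]=\iota_{[y,z]}$ and $[\iota_y,\iota_z]=\langle y,z\rangle u$.

Let $B$ be obtained from the operad $\Lie$ by freely adjoining $V$ in arity zero. The map $\Lie\rightarrow B$ is an acyclic cofibration of chain operads. By \S\ref{sweedler}, the map $B^{\circ}\rightarrow\Lie^{\vee}$ has the right lifting property for all cofibrations. Since $\Lie(0)=0$, it suffices to show that $B^{\circ}(0)$ is not acyclic.

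The operad $B$ acts on $\mathfrak g$. Hence the coefficient of $u$ defines a cocycle $\lambda\in B^{\circ}(0)$. Suppose that $\lambda$ bounds. Then the morphism $B(0)\rightarrow\mathfrak g$ factors through a finite dimensional quotient dg Lie algebra $\mathfrak h$ such that $\lambda$ vanishes on the cycles of $\mathfrak h_2$. The map $\partial:\mathfrak h_1\rightarrow\mathfrak h_0$ is onto, since $B(0)$ is acyclic.

By Levi's theorem, $\mathfrak h_0\rightarrow\mathfrak s$ has a section $s$ which is a morphism of Lie algebras. By complete reducibility, there is an $\mathfrak s$-equivariant map $j:\mathfrak s\rightarrow\mathfrak h_1$ with $\partial j=s$. The image of $j(y)$ in $\mathfrak g$ is $\iota_y$. We get $\partial[j(y),j(z)]=j[y,z]+j[z,y]=0$, whereas $\lambda[j(y),j(z)]=\langle y,z\rangle$. This is a contradiction.
\end{proof}

We do not know whether the structure of Theorem~\ref{semimodel} on Hopf cooperads is a full model structure.

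\subsection{The rationalization}
We write $(-)^{c}$ for functorial cofibrant resolutions of operads and of fibrant Hopf cooperads. For a cofibrant operad $P$, we set $P^{\QQ}=\G(\Oms(P)^{c})$. The adjunction gives a morphism $P\rightarrow P^{\QQ}$.

We say that a simplicial set is \emph{of Sullivan type} if it has finitely many components, which are nilpotent, rational and of finite type. We say that an object of $\Com$ is of Sullivan type if it is weakly equivalent to a finite product of connected minimal algebras with finitely many generators in each degree. The derived functors of $\G$ and $\Om$ restrict to inverse equivalences between these two classes, by~\cite[Theorem 9.4]{BG} in the connected case and by~\cite[Theorems B and C]{LM} in general.

\begin{thm}\label{sullivan}
\begin{enumerate}
\item If a cofibrant operad $P$ is of finite type below $\sigma$, then $P(\sigma)\rightarrow P^{\QQ}(\sigma)$ is the Sullivan rationalization of the space $P(\sigma)$.
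\item The derived functors of $\Oms$ and $\G$ are inverse anti-equivalences between the localizations of the category of operads with components of Sullivan type and of the category of Hopf cooperads with components of Sullivan type.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems~\ref{main} and~\ref{semimodel}, the map $\Oms(P)^c(\sigma)\rightarrow\Om(P(\sigma))$ is a cofibrant resolution in $\Com$. This gives (1).

For (2), functorial resolutions allow us to restrict to cofibrant operads $P$ and to fibrant Hopf cooperads $A$. The functors $P\mapsto\Oms(P)$ and $A\mapsto\G(A^c)^c$ preserve weak equivalences between such objects. We have natural maps
\[
P\rightarrow\G(\Oms(P)^c)\xleftarrow{\sim}\G(\Oms(P)^c)^c
\quad\text{and}\quad
A\xleftarrow{\sim}A^c\rightarrow\Oms\bigl(\G(A^c)^c\bigr).
\]
By Theorem~\ref{main}, the two unmarked maps are, in each profile, the derived unit and counit of the Sullivan adjunction. They are therefore weak equivalences.
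\end{proof}

\section{The extension to homotopy Hopf cooperads}

We now prove that Hopf cooperads model all homotopy coherent Hopf cooperads. The main step is a homotopy coherent version of Proposition~\ref{localfinite}.

\subsection{The homotopy Hopf cooperads}
Let $\cT$ be the algebraic theory of $\Col$-coloured operads, that is, the opposite of the category of finitely generated free operads in sets. Its objects are the finite lists of profiles. A \emph{homotopy Hopf cooperad} is a functor $F:\cT^{op}\rightarrow\Com$ such that the maps
\[
F(\sigma_1)\otimes\dots\otimes F(\sigma_m)\rightarrow F(\sigma_1,\dots,\sigma_m)\qquad(m\geq0)
\]
are quasi-isomorphisms. It is of finite type if all $F(\sigma)$ are so. The tensor product is the coproduct of $\Com$. Hence a Hopf cooperad $A$ defines such a functor $\iota A$, for which these maps are isomorphisms. An operad $P$ of finite type gives the example $F(\sigma_1,\dots,\sigma_m)=\Om(\prod_iP(\sigma_i))$. By \S\ref{sharpness}, this example is weakly equivalent to $\iota\Oms(P)$ when $P$ is cofibrant.

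\begin{thm}\label{rectification}
If $\Col$ is finite, then $\iota$ induces an equivalence between the $\infty$-categorical localizations, at the quasi-isomorphisms, of the category of Hopf cooperads and of the category of homotopy Hopf cooperads. For arbitrary $\Col$, the same holds for the subcategories of objects of finite type.
\end{thm}

We begin with recollections.

\subsection{The ultrasolid modules}\label{ultrasolid}
Let $\kappa$ be an infinite cardinal. Let $\cU$ be the category of linear functors from vector spaces of dimension at most $\kappa$ to vector spaces. This is the category of ultrasolid modules of~\cite{MA}, with a bound on cardinality. We call the representable functors $W^*=\Hom(W,-)$ \emph{profinite}. They form a set of compact projective generators. They are closed under kernels, cokernels and extensions, since $W\mapsto W^*$ is fully faithful and exact sequences of vector spaces split.

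Day convolution makes $\cU$ a closed symmetric monoidal category, with $W^*\otimes W'^*=(W\otimes W')^*$. The tensor product is exact, because every exact sequence in $\cU$ is a filtered colimit of split sequences of profinite objects. We view finite dimensional vector spaces as profinite objects. We then have $\Hom(W^*,\QQ)=W$.

We call a complex in $\cU$ \emph{tame} if it is bounded below and degreewise projective, with profinite homology. A tame complex $V$ is the direct sum of its homology and of a contractible complex. Tame complexes are stable under tensor products, direct summands, and degreewise split extensions. The functor $h^n(V)=\Hom(H_n(V),\QQ)$ is cohomological on tame complexes, and $h^*(V\otimes V')=h^*(V)\otimes h^*(V')$.

Chain operads in $\cU$ have a model structure, by the path object $\tr_{\geq0}(B\otimes\Om(\Delta^1))$. The cofibrant ones are degreewise projective. The constructions of \S\ref{test} and \S\ref{gamma} make sense in $\cU$. Lemma~\ref{doldkan} remains valid, because its weak equivalences can be checked after evaluation at each $W$.

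\subsection{The $\infty$-categorical background}\label{background}
Let $\cD$ and $\cA$ be the symmetric monoidal $\infty$-categories obtained by localizing non-negatively graded cochain complexes and $\Com$. For a symmetric monoidal $\infty$-category $\mathcal V$, we set $\coOp(\mathcal V)=\Alg_{\cO}(\mathcal V^{op})^{op}$. We use the following facts.

(a) Let $\mathcal M$ be the category of simplicial sets, of simplicial vector spaces, or of simplicial objects in $\cU$. Since the symmetric groups act freely on $\cO$, the localization of the category of operads in $\mathcal M$ is the $\infty$-category of $\cO$-algebras in the localization of $\mathcal M$~\cite[Theorem 7.11]{PS}. By Lemma~\ref{doldkan}, the same holds for chain operads in vector spaces (see also~\cite{Hinich}) and in $\cU$.

(b) The category $\Fun(\cT^{op},\Com)$ has an injective model structure, with objectwise cofibrations and weak equivalences~\cite[A.2.8.2]{HTT}. It presents $\Fun(\cT^{op},\cA)$, by~\cite[1.3.4.25]{HA}. For an $\infty$-category $\mathcal X$ with finite products, evaluation on the universal operad in $\cT$ identifies the product-preserving functors $\cT\rightarrow\mathcal X$ with $\Alg_{\cO}(\mathcal X)$. For spaces, this follows from (a) and~\cite[5.5.9.3]{HTT}. The general case follows by the Yoneda embedding. Taking $\mathcal X=\cA^{op}$, we see that homotopy Hopf cooperads present $\coOp(\cA)$. For one colour, the dendroidal objects used in~\cite{BH} present the same $\infty$-category, by the theorem of Cisinski and Moerdijk~\cite{CM} and the same Yoneda argument.

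(c) The forgetful functor $U:\cA\rightarrow\cD$ is symmetric monoidal and has the left adjoint $\Sym$. This adjunction lifts componentwise to an adjunction between $\coOp(\cD)$ and $\coOp(\cA)$, by~\cite[7.3.2.7, 7.3.2.13]{HA}. For a strict cochain cooperad $C$, the strict unit $C\rightarrow U\Sym(C)$ is a unit of the lifted adjunction, as this can be checked componentwise.

(d) Linear duality is a symmetric monoidal anti-equivalence between the objects of finite type of $\cD$ and the connective chain complexes of finite type. Likewise, $W\mapsto W^*$ gives a symmetric monoidal anti-equivalence between the objects of $\cD$ with cohomology of dimension at most $\kappa$ and the connective complexes in $\cU$ with profinite homology. Its inverse is given in cohomology by $h^*$. Both induce anti-equivalences between the corresponding $\infty$-categories of cooperads and of operads.

\begin{prop}\label{homotopyfinite}
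Assume that $\Col$ is finite. Let $C\rightarrow E$ be a morphism in $\coOp(\cD)$, where $C$ is a finite cochain cooperad. Let $z\in H^n(\Cone(C(\sigma)\rightarrow E(\sigma)))$. There is a factorization $C\rightarrow E'\rightarrow E$, with $E'$ of finite type, such that $z$ comes from $H^n(\Cone(C(\sigma)\rightarrow E'(\sigma)))$.
\end{prop}

\begin{proof}
Let $\kappa$ bound the dimension of $H^*(E)$, and set $A=C^{\vee}$. By (a) and (d), our morphism is dual to a morphism $B\rightarrow A$ of chain operads in $\cU$, where $B$ is cofibrant and hence has tame components. We write $\Fib$ for the mapping cone shifted down by one. We then have $z\in h^n(\Fib(B(\sigma)\rightarrow A(\sigma)))$.

It suffices to factor $B\rightarrow A$ through a chain operad $D$ in $\cU$ with finite dimensional homology, in such a way that $z$ factors through $H_n(\Fib(D(\sigma)\rightarrow A(\sigma)))$. Indeed, $D$ is then dual to the required object $E'$, by (d).

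\emph{Step 1: reduction to arity zero.} We form $B[x]\rightarrow A[x]$ as in \S\ref{test}. The operad $B[x]$ has tame components, and $Y=A[x](\varnothing)$ is finite. The map $B(\sigma)\rightarrow A(\sigma)$ is a direct summand of $B[x](\varnothing;c)\rightarrow Y(c)$. So $z$ extends to the fibre of the latter map. Since $\Col$ is finite, we can fix $\ell>n$ larger than the top degree of every $Y(d)$.

\emph{Step 2: attachment of cells.} We construct a factorization $B[x]\rightarrow R\rightarrow A[x]$ with the following properties:
\begin{itemize}
\item the components of $R$ are tame;
\item the class $z$ extends to $\Fib(R(\varnothing;c)\rightarrow Y(c))$;
\item the object $H_i(R(\varnothing;d))$ is finite dimensional for all $d$ and all $i\leq\ell$.
\end{itemize}
We start with $R=B[x]$. We assume that the first two properties hold, and that the third holds for $i<m$, where $m\geq0$.

We write $H_m(R(\varnothing;d))=W_d^*$, and we choose a section $s_d$ from this projective object to the cycles. For finite dimensional subspaces $W'_d\subset W_d$, we set $K_d=(W_d/W'_d)^*\subset W_d^*$. Let $R_K$ be obtained from $R$ by freely adjoining the objects $K_d[m+1]$ as nullary generators of colour $d$, with differential $s_d$. Since $Y$ is finite, $s_d(K_d)$ maps to zero in $Y$ when $W'_d$ is large enough. We then extend $R\rightarrow A[x]$ to $R_K$ by zero on the new generators.

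We filter $R_K(\tau)$ by the number $j$ of new generators. The $j$th quotient is the sum, over the finitely many families $(j_d)$ with $\sum_dj_d=j$, of the complexes
\[
\Bigl(R(\tau')\otimes\bigotimes_dK_d[m+1]^{\otimes j_d}\Bigr)_{\prod_d\Sigma_{j_d}},
\]
where $\tau'$ is $\tau$ with $j_d$ additional inputs of each colour $d$. These complexes are tame and lie in degrees at least $j(m+1)$. The filtration is thus finite in each degree, and $R_K(\tau)$ is tame. The homology is unchanged in degrees $i<m$. The object $H_m(R_K(\varnothing;d))$ is a profinite quotient of $W_d^*/K_d$, and so is finite dimensional.

The image of the displayed complex under $h^*$ is a natural direct summand of $h^*(R(\tau'))\otimes\bigotimes_d(W_d/W'_d)^{\otimes j_d}$, up to a shift. For $j\geq1$, its colimit over increasing families $(W'_d)$ is zero. Since the filtration is finite in each degree, the colimit of $h^*(R_K(\tau)/R(\tau))$ is zero too. The long exact sequence now shows that our extension of $z$ extends further to $\Fib(R_K(\varnothing;c)\rightarrow Y(c))$ when the $W'_d$ are large enough. We replace $R$ by this operad $R_K$. We get the required factorization after the steps $m=0,\dots,\ell$.

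\emph{Step 3: the endomorphism operad.} Let $X=\tr_{\leq\ell}R(\varnothing)$. This is a $B$-algebra with a morphism $p:X\rightarrow Y$. Each $X(d)$ is homotopy equivalent to a finite dimensional complex. Since $\ell>n$, the class $z$ extends to $\Fib(X(c)\rightarrow Y(c))$, and hence to $\Fib(\widetilde X(c)\rightarrow Y(c))$, with the notation of \S\ref{test}.

Using internal hom objects, we form the suboperad $\widehat D\subset\End_{\widetilde X}\times A$ defined by the equation $\tilde pf=a\tilde p^{\otimes}$ on pairs $(f,a)$, where $A$ acts on $Y$. The map $\tilde p$ is degreewise split surjective. So $\widehat D\rightarrow A$ is surjective, and its kernel has the components
\[
\underline{\Hom}\bigl(\widetilde X(d_1)\otimes\dots\otimes\widetilde X(d_s),\ker\tilde p(d)\bigr).
\]
The complexes $\widetilde X(d)$ and $\ker\tilde p(d)$ are homotopy equivalent to finite dimensional ones. Hence $D=\tr_{\geq0}\widehat D$ has finite dimensional homology.

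The action of $B$ on $\widetilde X$ gives a factorization $B\rightarrow D\rightarrow A$. The evaluation at $(x_1,\dots,x_r)$ gives maps
\[
\Fib(B(\sigma)\rightarrow A(\sigma))\rightarrow\Fib(D(\sigma)\rightarrow A(\sigma))\rightarrow\Fib(\widetilde X(c)\rightarrow Y(c)).
\]
Their composite is the map along which we have extended $z$. So $z$ factors through the homology of the middle term, as required.
\end{proof}

The functor $\iota$, from Hopf cooperads to $\Fun(\cT^{op},\Com)$, preserves colimits. It has a right adjoint $\rho$, because its source is locally presentable.

\begin{prop}\label{counit}
Let $F$ be an injectively fibrant homotopy Hopf cooperad. If $\Col$ is finite, or if $F$ is of finite type, then the counit $\iota\rho F\rightarrow F$ is an objectwise quasi-isomorphism.
\end{prop}

\begin{proof}
It is enough to consider the maps $\epsilon:\rho F(\sigma)\rightarrow F(\sigma)$. Let $E\in\coOp(\cD)$ be the object underlying $F$. Let $C\subset U\rho F$ be a finite subcooperad. The inclusion is adjoint to a morphism $u:\iota\Sym(C)\rightarrow F$, and it induces a morphism $C\rightarrow E$.

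We claim that every factorization $C\rightarrow E'\rightarrow E$ with $E'$ of finite type is realized by strict morphisms $C\rightarrow D\rightarrow U\rho F$. By this we mean that their composite is the inclusion, that $D$ is equivalent to $E'$ under $C$, and that the resulting map $H^*(D)\rightarrow H^*(F)$ is the one induced by $E'\rightarrow E$.

By (a) and (d), the dual of $C\rightarrow E'$ is represented by a fibration $B\rightarrow C^{\vee}$, where $B$ is a cofibrant chain operad of finite type in vector spaces. Let $D=B^{\circ}$. The adjoint map $C\rightarrow D$ is a cofibration. By Theorem~\ref{linear}, $D$ is of finite type and $B\rightarrow D^{\vee}$ is a quasi-isomorphism over $C^{\vee}$. Hence $D$ is equivalent to $E'$ under $C$.

By (b) and (c), the morphism $D\simeq E'\rightarrow E$ gives a morphism $\iota\Sym(D)\rightarrow F$ in the homotopy category of $\Fun(\cT^{op},\Com)$, whose restriction to $\iota\Sym(C)$ is the class of $u$. The map $\iota\Sym(C)\rightarrow\iota\Sym(D)$ is an injective cofibration between cofibrant objects, and $F$ is fibrant. By the homotopy extension property, our morphism is represented by a strict extension of $u$. Its adjoint $D\rightarrow U\rho F$ proves the claim.

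If $F$ is of finite type, we take $E'=E$ in what follows. Otherwise, we use Proposition~\ref{homotopyfinite}.

For $C=0$, we can choose $E'$ so that a given class of $H^*(F(\sigma))$ comes from $E'$. By the claim, this class comes from $\rho F$. So $\epsilon$ is surjective in cohomology.

Let now $a$ be a cocycle of $\rho F(\sigma)$ which bounds in $F(\sigma)$. By Proposition~\ref{localfinite}, it lies in a finite subcooperad $C$. Its class is the boundary of a class $z$ of the cone of $C(\sigma)\rightarrow E(\sigma)$. We choose $E'$ so that $z$ comes from the cone of $C(\sigma)\rightarrow E'(\sigma)$. Then $a$ bounds in $D(\sigma)$, and hence in $\rho F(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rectification}]
Let $F\rightarrow F^{f}$ be a functorial injectively fibrant resolution, and set $\Phi(F)=\rho(F^f)$. In either case of the theorem, Proposition~\ref{counit} gives natural weak equivalences
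\[
\iota\Phi(F)\xrightarrow{\sim}F^f\xleftarrow{\sim}F.
\]
In particular, $\Phi$ preserves weak equivalences and objects of finite type. For a Hopf cooperad $A$, the map $\iota A\rightarrow(\iota A)^f$ is adjoint to a natural map $A\rightarrow\Phi(\iota A)$. This map is a quasi-isomorphism, by Proposition~\ref{counit} and the two-out-of-three property. So $\iota$ and $\Phi$ induce inverse equivalences on localizations.
\end{proof}

The finiteness of $\Col$ is only used in Proposition~\ref{homotopyfinite}. We do not know whether it can be removed there.

\section{The applications to algebras and to framed little discs}

The local form of Theorem~\ref{main} gives the models of algebras which are left out in~\cite{Willwacher}. No finiteness assumption is needed on the operad.

\begin{cor}
Let $P$ be a cofibrant operad in simplicial sets, and let $X$ be a $P$-algebra of finite type. There are an acyclic fibration of $P$-algebras $X'\rightarrow X$, a coalgebra $M$ over $\Oms(P)$ in the category $\Com$, and quasi-isomorphisms $M(d)\rightarrow\Om(X'(d))$ under which the coactions
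\[
M(d)\rightarrow\Oms(P)(d_1,\dots,d_s;d)\otimes M(d_1)\otimes\dots\otimes M(d_s)
\]
correspond to the pullbacks along the structure maps of $X'$.
\end{cor}

\begin{proof}
We factor the action $P\rightarrow\End_X$ into a cofibration $P\rightarrow P'$ and an acyclic fibration. The operad $P'$ is cofibrant, and $X'=P'(\varnothing)\rightarrow\End_X(\varnothing)=X$ is an acyclic fibration of $P$-algebras. We set $M=\Oms(P')(\varnothing)$. This is a coalgebra over $\Oms(P')$, and hence over $\Oms(P)$. The operad $P'$ is of finite type below every nullary profile, so Theorem~\ref{main} applies to $M(d)\rightarrow\Om(X'(d))$.
\end{proof}

Let finally $G$ be a compact Lie group with a representation $G\rightarrow O(n)$. The operad of $G$-framed little $n$-discs has components homotopy equivalent to $\mathrm{Conf}_r(\mathbb R^n)\times G^r$, which are of finite type. When $G$ is disconnected, and in particular for the unoriented framed little discs, where $G=O(n)$, this operad has no conilpotent model by \S\ref{sharpness}.

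Theorems~\ref{main} and~\ref{sullivan} apply to a cofibrant resolution $P$ of its singular complex, with or without the nullary operation. They give a strict Hopf cooperad model $\Oms(P)$ and a rationalization $P^{\QQ}$ for every $G$. Theorem~\ref{rectification} shows that $\Oms(P)$ is connected to $H^*(P)$ by quasi-isomorphisms of strict Hopf cooperads if and only if $\Om(P)$ is formal as a homotopy Hopf cooperad. The same equivalence holds for every cofibrant operad of finite type.

\end{document}
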